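\documentclass[12pt]{article}
\usepackage[a4paper, total={6.4in, 8.8in}]{geometry}
\usepackage{amsmath,amssymb,theorem,hyperref}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rel}{\mathfrak{r}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{change}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\par\bigskip}

\begin{document}
\title{On degree-special numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
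\noindent
We prove the conjecture of Eisenbud and Schreyer that their two degree conditions on
the resolution of a four-generated numerical semigroup imply the acyclicity needed for
their obstruction to being a Weierstrass semigroup. We give explicit equations for all
semigroups satisfying these conditions, and extend the obstruction to a larger class,
defined by four inequalities. By constructing smoothings of negative weight we show
that, under a divisibility assumption, these inequalities are also necessary for a
semigroup with such equations to be non-Weierstrass.
\end{abstract}

{\small\noindent{\em Keywords and Phrases:} Weierstrass semigroups, monomial curves,
free resolutions.\\ {\bf 2020 MSC:} 14H55, 13D02, 14B07, 20M14.}

\section{Introduction}

A numerical semigroup $S$ is a submonoid of $\mathbb N$ with finite complement. It is
called \emph{Weierstrass} if there are a smooth projective curve and a point on it such
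that $S$ is the set of pole orders of the functions regular away from that point. We
work over an algebraically closed field $\k$ of characteristic zero. By Pinkham's
theorem \cite[Thm.~13.9]{Pi}, see also \cite[Prop.~1.1]{ES}, $S$ is Weierstrass if and
only if the semigroup ring $\k[S]$ has a flat graded deformation over $\k[z]$, with
$\deg z>0$, whose general fibre is smooth. Graded deformations of this kind are said
to have negative weight.

Hurwitz asked which semigroups are Weierstrass. All semigroups of multiplicity at most
five are, see \cite{Ko92}, and so are several classes with four generators
\cite{Wa,Ko82}. The first counterexample, of genus $16$, is due to Buchweitz \cite{Bu}.
Recently Eisenbud and Schreyer \cite{ES} found the counterexample
$\langle6,9,13,16\rangle$, for which genus, multiplicity and number of generators are
all minimal. Their method applies when $S$ is minimally generated by $n_1,\dots,n_4$ and
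the minimal graded resolution of $\k[S]=P/I$ over $P=\k[x_1,\dots,x_4]$, $\deg x_i=n_i$,
has format $(1,6,8,3)$:
\begin{equation}\label{res}
E:\qquad P\xleftarrow{\ \phi_1\ }P^6\xleftarrow{\ \phi_2\ }P^8
\xleftarrow{\ \phi_3\ }P^3\longleftarrow0 .
\end{equation}
The formal degree of a matrix entry is the degree prescribed for it by the grading.
They call $S$ \emph{degree-special} if, for some ordering of the bases,
\begin{enumerate}
\item[(D1)] in the first column of $\phi_3$ the last four formal degrees are negative;
\item[(D2)] in each of the last two rows of $\phi_2$ the first three formal degrees are
smaller than $\min n_i$;
\item[(D3)] the resulting subcomplex of format $(1,4,4,1)$ is acyclic.
\end{enumerate}
They prove that degree-special semigroups are not Weierstrass
\cite[Prop.~2.4, Thm.~2.9]{ES}, and they conjecture that (D3) follows from (D1) and
(D2) \cite[Conj.~2.6]{ES}.

Our main result (Theorem \ref{main}) proves this conjecture. We use only the following
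consequence of (D1) and (D2).
\begin{itemize}
\item[$(*)$] $E$ has format $(1,6,8,3)$ and contains a graded subcomplex $E'$ of format
$(1,4,4,1)$, termwise a direct summand, such that no generator of $E_2/E'_2$ has
smaller degree than the generator of $E'_3$.
\end{itemize}
We show that $E'$ is then one of the quadrangle resolutions of Peeva and Sturmfels
\cite{PS}.

In Section \ref{equations} we determine all semigroups satisfying $(*)$ (Theorem
\ref{classification}). Their ideals are generated by six explicit binomials $F_i$, built
from monomials $p,q,r,s,u,v$ and some coefficients, and for such ideals $(*)$ amounts to
\begin{equation}\label{ineq}
\deg u\ge\max\{\deg F_2,\ \deg rs\},\qquad \deg v\ge\max\{\deg F_2,\ \deg pq\}.
\end{equation}
In Section \ref{deformations} we prove that \eqref{ineq} prevents $S$ from being
Weierstrass, also when (D2) fails, as it does for $\langle12,16,19,39\rangle$. We then
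construct two smoothings, which give a converse: if $u\in(p,q)$ and $v\in(r,s)$, then
$S$ is Weierstrass exactly when \eqref{ineq} fails (Corollary \ref{iff}).

\section{The acyclicity conjecture}\label{acyclic}

Let $L\subset\Z^4$ be the lattice of relations between the $n_i$, and $\m$ the
homogeneous maximal ideal of $P$. We write $\ell=\ell_+-\ell_-$ for the decomposition of a vector
into positive and negative part.

We start with the complex that will turn out to be $E'$. Let $p,q,r,s$ be nonconstant
powers of $x_1,x_2,x_3,x_4$ respectively. Let $b_i$ be a power of $x_i$, and let
$A\in\k[x_1,x_3]$ and $A'\in\k[x_2,x_4]$ be monomials prime to $b_1b_2b_3b_4$; these six
may equal $1$. Put
\begin{equation}\label{four}
\begin{aligned}
F_1&=p^2Ab_1b_4-q^2A'b_2b_3,&\qquad F_2&=prA-qsA',\\
F_3&=psb_1b_4-qrb_2b_3,& F_4&=r^2Ab_2b_3-s^2A'b_1b_4 .
\end{aligned}
\end{equation}
Their exponent vectors satisfy $\ell_1=\ell_2+\ell_3$ and $\ell_4=\ell_2-\ell_3$. There
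are four syzygies
\begin{equation}\label{tau}
\begin{aligned}
\tau_1&:\ qF_4-sb_1b_4F_2+rAF_3=0,&\quad \tau_2&:\ pF_4-rb_2b_3F_2+sA'F_3=0,\\
\tau_3&:\ sF_1-qb_2b_3F_2-pAF_3=0,& \tau_4&:\ rF_1-pb_1b_4F_2-qA'F_3=0,
\end{aligned}
\end{equation}
with $p\tau_1-q\tau_2+r\tau_3-s\tau_4=0$. This defines the \emph{quadrangle complex}, of
format $(1,4,4,1)$. The $3\times3$ minors of its middle map are, up to sign, the
products of one of $p,q,r,s$ with one of the $F_i$. So it is acyclic by the
Buchsbaum--Eisenbud criterion \cite{BE}.

\begin{thm}[Peeva--Sturmfels {\cite[\S\S3--5]{PS}}]\label{ps}
Let $L_0\subset L$ be a saturated sublattice of rank two, whose toric ideal $I_0$ is not
Cohen--Macaulay. In the minimal $\Z^4/L_0$-graded resolution of $P/I_0$, the multidegree
of a basis element of homological degree $i\ge1$ contains exactly $i+1$ monomials. They
have no common factor, and no other basis element has this multidegree. Each basis
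element of homological degree three is the top of a quadrangle complex spanned by basis
elements, for a suitable numbering of the variables, with $\ell_2,\ell_3$ a basis of
$L_0$.
\end{thm}

We study \eqref{res} through the module $\omega=\coker\phi_3^*=\Ext^3_P(P/I,P)$. It is
torsion-free of rank one over $\k[S]$, its graded pieces have dimension at most one, and
\begin{equation}\label{omega}
\omega_j\neq0\iff -j-\textstyle\sum n_i\notin S .
\end{equation}
Let $w_0,w_1,w_2$ be its generators, with $w_0$ corresponding to the first column of
$\phi_3$, and put $d=-\deg w_0$. The entries of that column generate an ideal $J$ with
$P/J\cong\omega/(w_1,w_2)$, so $J$ is $\m$-primary. If the last four entries vanish, the
first four therefore form a regular sequence. In particular (D1) and (D2) imply $(*)$:
the entries named in (D2) vanish by minimality, and then the fourth entries of those
rows vanish because $\phi_2\phi_3=0$.

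From now on we assume $(*)$, and write $I'=\phi_1(E_1')$ and $M=I/I'$. The relations of
$\omega$ are minimally generated by eight binomials $x^\alpha w_i-x^\beta w_j$, with
$x^\alpha$ and $x^\beta$ coprime. We call such a relation a \emph{loop} if $i=j$, and we
call any homogeneous relation \emph{low} if its degree is at most $-d$. By $(*)$ four of
the eight are low. They involve only $w_1$ and $w_2$, and form the columns of the matrix
$\mathsf C\colon(E_2/E_2')^*\to(E_3/E_3')^*$. The other four are called \emph{high}; their
$w_0$-coefficients generate $J$. As $\omega/(x_l:l\ne i)\omega$ has finite length, we have:
\begin{equation}\label{pure}
\text{for all $i,j$, one of the eight relations has a term $x_i^mw_j$.}
\end{equation}
Such terms are called \emph{pure}.

\begin{lem}\label{N}
The complex $(E/E')^*$ is a free resolution of $N=\coker\mathsf C$, of length two, and
$M=\Ext^2_P(N,P)$. At least one column of $\mathsf C$ is not a loop.
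\end{lem}
\begin{proof}
If $\mathsf C$ had rank one, its columns would all be loops at the same generator, say
$w_1$. By \eqref{pure} all high relations would then join $w_0$ to $w_2$, and $\omega$
would decompose. So $\mathsf C$ has rank two.

The map $\mathsf B\colon E_2/E_2'\to E_1/E_1'$ has cokernel $M$. It is killed by $I'$,
which has height at least two because minimal generators of the prime $I$ are
irreducible. Hence $\mathsf B^*$ is injective, with torsion-free cokernel of rank two.
This cokernel maps onto the image of $\mathsf C$, so isomorphically. This proves the
first statement.

If all columns were loops, $N$ would have a summand $P/\mathfrak q$, with $\mathfrak q$
minimally generated by two or three irreducible elements of $I$. Then $\mathfrak q$ is
perfect of height two and $I'\subset\ann M\subset\mathfrak q\subset I$. This is
impossible, since the image of $I'$ in $I/\m I$ has dimension four.
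\end{proof}

Attach to each column $x^\alpha w_1-x^\beta w_2$ of $\mathsf C$ the vector
$\alpha-\beta$. Let $L_0\subset L$ be the saturation of the lattice spanned by the
differences of these vectors and by the exponent vectors of the loops in $\mathsf C$.
Then $N$ and $M$ are graded by $\Z^4/L_0$; we call this the multigrading. In the torus
$(\k^*)^4$ the support of $N$ is a subgroup whose identity component is defined by $L_0$.
By Lemma \ref{N} its codimension, the rank of $L_0$, is one or two.

\begin{lem}\label{rank}
The lattice $L_0$ has rank two.
\end{lem}
\begin{proof}
Suppose that $L_0=\Z\ell$; in this proof $\ell_i$ denotes the $i$-th coordinate of
$\ell$. Put $G=x^{\ell_+}-x^{\ell_-}$ and $X_i=x_i^{|\ell_i|}$. Let $e$ be the vector of
a column that is not a loop, and $e(k)=e+k\ell$. Let $\rel$ be the module of relations
between $w_1=1$ and $w_2=x^e$ in the fraction field of $P/(G)$. It is generated by
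\[
Gw_1,\qquad Gw_2,\qquad \rho_k=x^{e(k)_+}w_1-x^{e(k)_-}w_2\quad(k\in\Z).
\]
These relations hold in $\omega$, and $\rel$ contains all low relations. So $\rel$ has
exactly four low minimal generators.

One of the loops $Gw_j$ is low. Indeed, otherwise there are low $\rho_k,\rho_{k'}$ with
$k'\ge k+2$. Then $e(k')_++e(k)_-\ge2\ell_+$, so one of the corresponding monomials has
degree at least $\deg G$, which makes a loop low. Now if $H\in I$ has degree at most
$\deg G$, then $Hw_j$ is low, so $G$ divides $H$. Therefore $G$ has the least degree in
$I$, and $x^{\ell_+},x^{\ell_-}$ are the only monomials of that degree.

Call a pair $(i,j)$, $j=1,2$, \emph{covered} if a low loop or a low $\rho_k$ has a term
$x_i^mw_j$. By \eqref{pure} at least four of the eight pairs are covered. Since $e_i(k)$
is monotone in $k$, for fixed $j$ the $\rho_k$ cover at most one index $i$ with
$\ell_i\ge0$ and at most one with $\ell_i\le0$.

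Suppose that exactly four pairs are covered. Then the high relations are $f_iw_0-\mu_i$,
where $f_i$ is a power of $x_i$ and the $\mu_i$ are pure terms, one for each uncovered
pair; $\mu_i$ does not involve $x_i$. The relation $Gw_0=0$ is obtained by a chain of
substitutions leading from $x^{\ell_+}w_0$ to $x^{\ell_-}w_0$. A shortest chain passes
through no other multiple of $w_0$, so only its first and last steps are high. Hence
there are $h,h'$ with
\begin{equation}\label{chain}
\ell_h>0>\ell_{h'},\qquad f_h\mid X_h,\quad f_{h'}\mid X_{h'},\qquad
f_{h'}\mu_h-f_h\mu_{h'}\in\rel .
\end{equation}
Up to sign and numbering there are three possibilities for $\ell$.

\smallskip\noindent\emph{Case 1: $\ell_1>0>\ell_2$ and $\ell_3=\ell_4=0$.}
Write $x_3^{e_3}x_4^{e_4}=\nu_1/\nu_2$ in lowest terms. The $\rho_k$ belong to the
$\k[x_1,x_2]$-module of relations between $\nu_1w_1$ and $\nu_2w_2$ modulo $G$, which is
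free of rank two. It contains $Gw_j$ if $\nu_j=1$. As $\rel$ needs four generators, we
may assume that $\nu_1=x_3^m$ and $\nu_2=x_4^{m'}$ with $m,m'>0$. If some $\rho_k$ had the
term $\nu_jw_j$, it would generate $\rel$ together with the two loops. So the pairs
$(3,j)$ and $(4,j)$ are uncovered, and \eqref{chain} applies. Comparing degrees in $x_3$
and $x_4$ gives $\{\mu_1,\mu_2\}=\{\nu_1w_1,\nu_2w_2\}$. Then $\deg\nu_1w_1>-d$ and no
$\rho_k$ is low, contrary to Lemma \ref{N}.

\smallskip\noindent\emph{Case 2: $\ell_1>0$, $\ell_2,\ell_3<0$ and $\ell_4\le0$.}
For each $j$ at most one pair $(i,j)$ with $i\ge2$ is covered. So exactly four pairs are
covered, among them $(i,1)$ by some $\rho_k$ and $(i',2)$ by some $\rho_{k'}$, with
$i,i'\ge2$. From $e_1(k)\le0\le e_1(k')$ we get $k\le k'$. If $k=k'$, then $\rel$ is
generated by $\rho_k$ and the loops, because $G,x_i,x_{i'}$ is a regular sequence. So
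$k<k'$. An index $l\notin\{1,i,i'\}$ satisfies $e_l(k)\le0\le e_l(k')$, which forces
$l=4$ and $\ell_4=e_4=0$.

Thus $(4,1)$ and $(4,2)$ are uncovered, and occur among $\mu_1,\mu_2,\mu_3$. One of
$\mu_h,\mu_{h'}$ therefore involves $x_4$, and by \eqref{chain} both do, with the same
exponent. So $\rel$ is the module of relations between $f_h$ and $f_{h'}$ modulo $G$. As
$G\in(f_h,f_{h'})$, it has only two generators, a contradiction.

\smallskip\noindent\emph{Case 3: $\ell_1,\ell_2>0>\ell_3,\ell_4$.}
The loops have no pure terms, so for each $j$ exactly one index in $\{1,2\}$ and one in
$\{3,4\}$ is covered. Say $\rho_{k_0}$ covers $(4,1)$ and $\rho_{k_1}$ covers $(1,1)$;
then $n=k_1-k_0>0$. Let $\rho_k$ cover $(1,2)$ or $(2,2)$. From $e_3(k)\ge0$ we get
$k\le k_0$, so $e_2(k)<0$ and $e_1(k)\ge0$. Hence $k=k_0$ and $e_1(k_0)=e_3(k_0)=0$.
Likewise $e_2(k_1)=e_4(k_1)=0$. Therefore
\[
\rho_{k_0+i}=X_1^iX_4^{n-i}w_1-X_3^iX_2^{n-i}w_2\qquad(0\le i\le n),
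\]
and all these are low, their degree being linear in $i$. With the loops they generate
$\rel$. For $n=1$ the loops are superfluous, which is impossible. For $n\ge2$ all $n+3$
generators are minimal, as one sees from the coefficient ideals $(G)+(X_1,X_4)^n$ and
$(G)+(X_2,X_3)^n$. Since a loop is low, $n=2$.

So $w_2=\xi^2w_1$ with $\xi=X_1/X_3=X_4/X_2$, and by symmetry we may assume
$\delta=\deg\xi>0$. The uncovered pairs are $(2,1),(3,1),(1,2),(4,2)$. Give $X_1,X_4$
weight one, $X_2,X_3,w_1$ weight zero and $w_2$ weight two. For $i=h,h'$ the weight of
$\mu_i/f_i$ is positive exactly when $\mu_i$ is a multiple of $w_2$. By \eqref{chain},
$\mu_h$ and $\mu_{h'}$ are multiples of the same $w_j$, and the relation in \eqref{chain}
is $\pm Gw_j$. For $j=1$ this gives $X_1w_0=X_3w_1$, contrary to $\deg w_0>\deg w_1$.
So $j=2$, $f_2=X_2$ and $w_0=\xi^3w_1$.

The element $\xi w_1$, of degree $-d-2\delta$, is not in $\omega$, for otherwise
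$\delta\in S$ and $w_2$ is superfluous. But $X_i\xi w_1\in\omega$ for all $i$. By
\eqref{omega} there is a monomial of degree $d+2\delta-\sum n_i$ divisible by no $X_i$.
Hence $d+2\delta\le\sum\deg X_i=2\deg G$. On the other hand $d-\deg f_2$ is the degree
of a generator of $E_2$, so it exceeds $\deg G$. Together these give
$2\delta<\deg G-\deg X_2=\deg X_1$. But $\rho_{k_1}$ is low, which means
$2\deg X_1\le3\delta$. This is again a contradiction.
\end{proof}

\begin{thm}\label{main}
If $S$ satisfies $(*)$, then $E'$ is a quadrangle complex, and $M$ is a Cohen--Macaulay
module of dimension two with annihilator $I'$. In particular (D1) and (D2) imply (D3).
\end{thm}
\begin{proof}
By Lemma \ref{rank} the greatest common divisor of the $2\times2$ minors of $\mathsf C$
is a monomial. Suppose that $x_i$ divides it. Modulo $x_i$ the columns are nonzero and
proportional. If both entries of one column survived, this would hold for all columns,
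and they would be equal. So $x_i$ divides a whole row. Removing such factors repeatedly,
we reach a matrix $\mathsf C'$ whose minors have no common factor, and
$\mathsf B\mathsf C'^*=0$. By \cite{BE} the maps $\mathsf C'^*$ and $\mathsf B$ resolve
$M$. So $M$ is Cohen--Macaulay of dimension two. Its support is that of
$\coker\mathsf C'$, and contains the toric surface $X=V(I_0)$ defined by $L_0$.

Thus $I'\subset\ann M\subset I_0\subset I$. The submodule $(\ann M)/I'$ of $M$ is killed
by $I$, so it has dimension at most one and vanishes. Hence $I'=\ann M$ is multigraded.
The whole complex $E'$ is then multigraded. Indeed, by $(*)$ the module $\phi_2(E_2')$ is
generated by all syzygies of $I'$ of degree less than $d$. The kernel of $E_2'\to E_1'$
is $\phi_3(E_3')$, because $\mathsf C$ has rank two.

Let $E^0$ be the minimal resolution of $P/I_0$. Choose comparison maps $E'\to E^0\to E$,
the first one multigraded. Their composition is homotopic to the inclusion, so the first
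map is injective modulo $\m$. In particular $E^0_3\ne0$, and Theorem \ref{ps} applies. By
its statement on monomials, a basis element of $E^0_i$ spans $E^0_i$ in its multidegree.
So $E'$ is identified with a subcomplex spanned by basis elements. It contains a
quadrangle complex, and equals it since the ranks agree.
\end{proof}

\section{Equations of the monomial curves}\label{equations}

We keep the notation of \eqref{four} and add two nonconstant monomials
$u\in\k[x_1,x_2]$ and $v\in\k[x_3,x_4]$. Put
\begin{equation}\label{two}
F_5=upb_1-vrb_3,\qquad F_6=uqb_2-vsb_4 .
\end{equation}
We write $d_i=\deg F_i$, and $\ell_5$ for the exponent vector of $F_5$. There are four
more syzygies:
\begin{equation}\label{sigma}
\begin{aligned}
\sigma_1&:\ qb_2F_5-pb_1F_6-vF_3=0,\\
\sigma_2&:\ sb_4F_5-rb_3F_6-uF_3=0,\\
\sigma_3&:\ pAb_4F_5-qA'b_3F_6-uF_1+vb_3b_4F_2=0,\\
\sigma_4&:\ rAb_2F_5-sA'b_1F_6-ub_1b_2F_2+vF_4=0 .
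\end{aligned}
\end{equation}
We call $S$ a \emph{quadrangle semigroup} if, for some numbering of its generators,
$I=(F_1,\dots,F_6)$ and
\begin{equation}\label{bs}
1\in\{b_1,b_3\},\qquad 1\in\{b_2,b_4\}.
\end{equation}
Let $\Lambda=\{x_3=x_4=0\}$ and $\Lambda'=\{x_1=x_2=0\}$. The equations $F_2$ and $F_3$ show
that $V(F_1,\dots,F_4)$ lies in the union of the torus and these two planes.

\begin{prop}\label{converse}
Monomials as above, satisfying \eqref{bs}, define a quadrangle semigroup if and only if
\begin{enumerate}
\item[(i)] a power of each variable is a term of some $F_i$, and
\item[(ii)] the maximal minors of the matrix with rows $\ell_2,\ell_3,\ell_5$ are coprime.
\end{enumerate}
The $n_i$ are then the absolute values of these minors, and $I'=(F_1,\dots,F_4)$ is prime.
The resolution has format $(1,6,8,3)$, the $\tau_i$ and $\sigma_i$ form a basis of $E_2$,
and the generators of $E_3$ have degrees
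\begin{equation}\label{third}
d=d_2+d_3,\qquad d_3+d_6+\deg A',\qquad d_3+d_5+\deg A .
\end{equation}
\end{prop}
\begin{proof}
The conditions are necessary, as the monomial curve contains no coordinate axis and $L$
is saturated. Assume them. The quadrangle complex shows that $I'$ is unmixed of height
two. At most one of $upb_1,uqb_2$ is a power of a variable, so by (i) $F_1$ does not
vanish on $\Lambda$. Similarly $F_4$ does not vanish on $\Lambda'$. With (ii) it follows
that $I'$ is prime. Consider
\[
\mathsf B=\begin{pmatrix}qb_2&sb_4&pAb_4&rAb_2\\-pb_1&-rb_3&-qA'b_3&-sA'b_1\end{pmatrix},\quad
\mathsf C=\begin{pmatrix}sA'b_4&-qA'b_2&rb_2&-pb_4\\ rAb_3&-pAb_1&sb_1&-qb_3\end{pmatrix}.
\]
We have $\mathsf B\mathsf C^*=0$, and up to sign $F_1,F_3,F_4$ are minors of both matrices.
By \cite{BE} they resolve $\coker\mathsf B$. The image of $\mathsf B$ contains
$(b_iF_2,0)$ for $i=2,4$ and $(0,b_iF_2)$ for $i=1,3$. So by \eqref{bs}, $I'$ kills
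$\coker\mathsf B$. This module is therefore torsion-free of rank one over $P/I'$, and
isomorphic to its quotient $(F_1,\dots,F_6)/I'$.

The two resolutions combine into one of $P/(F_1,\dots,F_6)$, of format $(1,6,8,3)$. The
rows of $\mathsf C$, applied to the $\sigma_i$, give $-ub_2\tau_4-vb_4\tau_2$ and
$-ub_1\tau_3-vb_3\tau_1$. So all entries lie in $\m$, and the ring has depth one at the
origin. By (i) its zero set lies in the torus apart from the origin, and by (ii) it is
there a reduced one-parameter subgroup. The origin lies in the closure of this subgroup,
so the minors in (ii), with their cofactor signs, all have the same sign. The ring is thus
positively graded and Cohen--Macaulay, hence it is the semigroup ring. The degrees are
read off from the matrices.
\end{proof}

\begin{thm}\label{classification}
A semigroup satisfies $(*)$ if and only if it is a quadrangle semigroup satisfying
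\eqref{ineq}.
\end{thm}
\begin{proof}
For a quadrangle semigroup $d=d_2+d_3=d_1+\deg rs=d_4+\deg pq$. So the numbers
$\deg\sigma_i-d$ are
\[
\deg v-d_2,\qquad\deg u-d_2,\qquad\deg u-\deg rs,\qquad\deg v-\deg pq .
\]
It therefore suffices to show that, under $(*)$, the generators \eqref{four} of $I'$ given
by Theorem \ref{main} can be completed by \eqref{two}, with \eqref{bs}. Let $O=P/I'$, an
unmixed ring, and choose any binomials $F_5,F_6$ generating the ideal $M\subset O$. We
abbreviate $X_1=pb_1$, $X_2=qb_2$, $X_3=rb_3$, $X_4=sb_4$, so that $F_3=X_1X_4-X_2X_3$.

\smallskip\noindent\emph{Step 1: the terms of $F_5$ and $F_6$ come in two pairs.}
The $2\times2$ minors of
\[
\begin{pmatrix}p&q&r&s\\ qA'b_2b_3&pAb_1b_4&sA'b_1b_4&rAb_2b_3\end{pmatrix}
\]
lie in $I'$. So the second row is $\theta$ times the first, for an element $\theta$ of
the total ring of fractions of $O$. As $J\theta M\subset M$ and $M$ has depth two,
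$\theta M\subset M$. We have $d=\deg\theta+\deg pqrs$, so $\deg\theta\notin S$ by
\eqref{omega}. Consequently
\begin{equation}\label{theta}
\theta F_5\in OF_6,\qquad\theta F_6\in OF_5 .
\end{equation}
Since $\theta$ and $M$ are nonzero on the surface $X$, neither $F_5$ nor $F_6$ vanishes on
$X$, and $\deg\theta\pm(d_5-d_6)\in S$. Hence
\begin{equation}\label{incomp}
\pm(d_5-d_6)\notin S .
\end{equation}
So $M$ has dimension one in the degrees $d_5$ and $d_6$, and $F_5,F_6$ are homogeneous
for the multigrading of $M=\Ext^2(N,P)$. Decompose the inclusion $M\to O$ into
multihomogeneous components. The two terms of $F_5$ have different multidegrees in $O$,
and so do those of $F_6$. Along $X$ a component kills $F_5$ if and only if it kills $F_6$.
So, after a change of sign, the inclusion is $\alpha-\beta$, where
$\alpha,\beta\colon M\to O$ are multihomogeneous and send each of $F_5,F_6$ to one of its
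monomials.

\smallskip\noindent\emph{Step 2: the shape of the pairs.}
We claim that one pair lies in $\k[x_1,x_2]$. By symmetry the other one then lies in
$\k[x_3,x_4]$. We use $V(I)\cap\Lambda=\{0\}$, and the fact that a monomial lies in
$(x^\gamma)+I'$ only if substitutions by $F_1,\dots,F_4$ turn it into a multiple of
$x^\gamma$.

(a) Both terms of $F_1$ lie in $\k[x_1,x_2]$. Then so does a term of $F_5$ or $F_6$, say
$\alpha(F_5)$. By \eqref{theta}, $qA'b_2b_3\,\alpha(F_5)\in(\alpha(F_6))+I'$. Only
substitutions by $F_1$ apply, so $\alpha(F_6)\in\k[x_1,x_2]$. We modify the pair by such
substitutions so that its greatest common divisor has maximal degree.

(b) Exactly one term of $F_1$ lies in $\k[x_1,x_2]$, say the second. Then the $x_1$-axis
lies in $V(I')$, so we may assume that $\alpha(F_5)$ is a power of $x_1$. No substitution
applies to $qA'b_2b_3\,\alpha(F_5)$, so $\alpha(F_6)$ divides it.

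(c) $\Lambda\subset V(I')$. Each of $F_5,F_6$ generates $M$ at the generic point of
$\Lambda$. One of $\alpha,\beta$ is an isomorphism there, and its pair lies in
$\k[x_1,x_2]$. The other pair vanishes on $\Lambda$, so the two monomials are coprime.

\smallskip
By \eqref{incomp} neither monomial of a pair divides the other. After interchanging
$F_5$ with $F_6$, and $x_3$ with $x_4$ (hence $F_2$ with $F_3$), if necessary, we have
\[
F_5=ux_1^{c_1}-vx_3^{c_3},\qquad F_6=ux_2^{c_2}-vx_4^{c_4},\qquad c_i>0,
\]
where for the moment $u$ or $v$ may be $1$. As $\alpha$ and $\beta$ are multihomogeneous,
\[
\ell=(c_1,-c_2,-c_3,c_4)=a\ell_3+a'\ell_2
\]
for integers $a,a'$, and the first and last coordinates show that $a>0$. If $a'>0$, then
$c_1$ and $c_2$ are at least the exponents of $x_1$ and $x_2$ in $F_1$. This is excluded
in (a) by our choice of the pair, and in (b) by the divisibility. So $a'>0$ implies
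$\Lambda\subset V(I')$. Symmetrically, $a'<0$ implies $\Lambda'\subset V(I')$.

\smallskip\noindent\emph{Step 3: neither plane lies in $V(I')$.}
Suppose that exactly one does, say $\Lambda'$. Then $v=1$ and $a'\le0$, so
$X_3\mid x_3^{c_3}$ and $X_4\mid x_4^{c_4}$. The map $\beta$ is injective, because it is so
along $X$ and $\Lambda'$. Hence $O/(x_3^{c_3},x_4^{c_4})$ has positive depth. Its support
is the curve $V(F_1)\cap\Lambda$, so $x_1$ or $x_2$ is a nonzerodivisor on it. In view of
$F_3$, one of the monomials $X_4x_3^{c_3}/X_3$ and $X_3x_4^{c_4}/X_4$ is zero in this ring,
and so lies in $(x_1,x_2,x_3^{c_3},x_4^{c_4})$. Thus $x_4^{c_4}=X_4$ or $x_3^{c_3}=X_3$,
and $\ell=\ell_3$. Now $\sigma_4$ with $v=1$ shows that $F_4$ is not a minimal generator
of $I$, a contradiction.

Suppose that both planes lie in $V(I')$, so $u=v=1$. Applying $\alpha$ to the relation
$F_6\cdot F_5=F_5\cdot F_6$ shows that $x_1^{c_1}x_4^{c_4}-x_2^{c_2}x_3^{c_3}\in I'$. So
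its first term is divisible by a term of some $F_i$, $i\le4$. Both terms of $F_i$ vanish
on both planes, so $\pm F_i=Y_1Y_4-Y_2Y_3$, with $Y_j$ a nonconstant power of $x_j$. Let
$\ell'$ be the exponent vector of this binomial. The first and last coordinates of
$\ell-\ell'\in L_0$ are nonnegative. By the signs of $\ell_2$ and $\ell_3$, its second or
third coordinate is nonpositive; the two cases are symmetric, so say the third. Then
\[
(x_1^{c_1}/Y_1)\,Y_2-(x_3^{c_3}/Y_3)\,Y_4\in I .
\]
Restricting to $\Lambda$ and $\Lambda'$ gives $x_2^{c_2}\mid Y_2$ and $x_4^{c_4}\mid Y_4$.
So the last coordinate of $\ell-\ell'$ is zero and the first two are nonnegative. In
$L_0$ this forces $\ell=\ell'$. Then $\pm F_i=x_4^{c_4}F_5-x_3^{c_3}F_6$ is not a minimal
generator, again a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
Now $O$ is a domain, $a'=0$, and $F_5=\xi^aF_6$ with $\xi=X_1/X_2=X_3/X_4$. At each point
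of $X\setminus\{0\}$ one of $\xi^{\pm1}$ is regular. So $\xi F_6$ and $\xi^{-1}F_5$ lie in
$M$ there, hence everywhere, as $M$ has depth two. Suppose $a\ge2$ and, say, $d_5>d_6$.
For degree reasons $\xi F_6\in OF_6$, so $\deg\xi\in S$, contrary to \eqref{incomp}. Thus
$a=1$, which is \eqref{two}. By $\sigma_3$, $\sigma_4$ and minimality, $u,v\neq1$.

Finally suppose that $b_1\ne1\ne b_3$. Then $A=1$, and $b_2=b_4=1$ by Step 3. If
$\gamma F_5\in OF_6$, then $\gamma X_1\in(q)+I'\subset(pX_1,q,r,s)$, so $\gamma\in J$. The
coefficients of $F_5$ in the $\sigma_i$ are $q,s,p,r$. So the $\sigma_i$ give four
independent minimal relations of $M$, which must generate all its relations. Their
coefficients of $F_6$ lie in $(pb_1,rb_3,q,s)$. This ideal does not contain
$F_2=pr-qsA'$, although $F_2$ kills $M$. This contradiction and the symmetric one prove
\eqref{bs}.
\end{proof}

\section{Deformations of negative weight}\label{deformations}

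In this section $S$ is a quadrangle semigroup, with the resolution of Proposition
\ref{converse}. The shape of the equations is preserved by the two symmetries
\[
(p,q,u,b_1,b_2)\leftrightarrow(r,s,v,b_3,b_4),\qquad
(p,r,A,b_1,b_3)\leftrightarrow(q,s,A',b_2,b_4).
\]

\subsection{The obstruction}

In \cite{ES} condition (D2) makes the subcomplex persist in deformations. We show that it
persists without (D2), after a change of basis. The last paragraph of the proof is the
argument of \cite[Prop.~2.8, Thm.~2.9]{ES}.

\begin{thm}\label{obstruction}
If \eqref{ineq} holds, then $S$ is not Weierstrass.
\end{thm}
\begin{proof}
Lift $E$ to a resolution of a flat graded deformation over $\k[z]$, with equations $\tF_i$.
The last four entries of the first column of the lifted $\phi_3$ are divisible by $z$ and
have degree at most zero, so they vanish. The first four form a regular sequence
$\tilde f$, generating an ideal $\tilde J$. Let $Z$ be the module of syzygies of
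$\tilde f$. The six rows of the first four columns of the lifted $\phi_2$ lie in $Z$. Let
$T$ be the matrix of the first four rows, and $\kappa_5,\kappa_6\in zZ$ the other two.

The adjugate of $T$ is $\tilde fH$, for a row vector $H$ with $HT=0$ that lifts
$\pm(F_1,\dots,F_4)$. So the only relation between the rows of $T$ modulo $z$ lifts, and
$Z/(\text{rows of }T)$ has no $z$-torsion. Modulo $z$ this module is $K=\Ext^2_P(O,P)$,
which is torsion-free over the domain $O=P/I'$.

Write $\kappa_j=z^\nu\kappa_j'$ with $\nu\ge1$, and let $\bar\kappa_j$ be the class of
$\kappa_j'$ in $K$. From $\phi_1\phi_2=0$ we get $F_5\bar\kappa_5+F_6\bar\kappa_6=0$. So
$F_5\mapsto-\bar\kappa_6$, $F_6\mapsto\bar\kappa_5$ defines an element of
$\Hom(M,K)=\Ext^2_P(M,P)$ of degree less than $-d_5-d_6$. Now
\[
d_5-d_3=\deg u-\deg sb_4=\deg v-\deg qb_2,\quad
d_6-d_3=\deg u-\deg rb_3=\deg v-\deg pb_1 .
\]
By \eqref{bs} and \eqref{ineq} these numbers are at least $\deg A'$ and $\deg A$
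respectively. By \eqref{third} both generators of $\Ext^2_P(M,P)$ then have degree at
least $-d_5-d_6$. Hence $\bar\kappa_5=\bar\kappa_6=0$, and a homogeneous row operation
raises $\nu$. After finitely many steps $\kappa_5=\kappa_6=0$.

Then $(\tF_1,\dots,\tF_4)=\pm H$. The entries of $T$ lie in $\tilde J$, so those of $H$
lie in $\tilde J^3:\tilde J=\tilde J^2$. For every value of $z$ there is a point of
$V(\tilde J)$. It lies on the fibre, because $\phi_3$ drops rank there. At this point the
Jacobian matrix of the six equations has rank at most two, so the fibre is singular.
\end{proof}

\subsection{A first smoothing}

As in Komeda's construction \cite{Ko82}, we regard the nonconstant monomials among
$p,q,r,s,A,A',b_i,u,v$ as independent variables. The $F_i$ then define a scheme
$Y\subset\AF^N$, and the monomial curve is its preimage under the map
$\Phi\colon\AF^4\to\AF^N$ given by these monomials. Write $\Pi=\{p=q=r=s=0\}$.

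\begin{lem}\label{toric}
Outside $\Pi$ the singular locus of $Y$ has codimension at least five in $\AF^N$. If
$b_1=1$ and $v=rv'$, the same holds for the scheme obtained by using $v'$ instead of $v$
in the list of monomials.
\end{lem}
\begin{proof}
All syzygies lift, so $(y,x)\mapsto y-\Phi(x)$ is a flat graded map
$Y\times\AF^4\to\AF^N$. Its special fibre is integral. Hence $Y$ is integral, and it is a
toric variety of codimension three. Attach to each variable its signed exponents in
$(F_5,F_6,F_2)$:
\[
p:(1,0,1),\quad q:(0,1,-1),\quad r:(-1,0,1),\quad s:(0,-1,-1),\quad u,v:\pm(1,1,0).
\]
We call these vectors long. The other variables give unit vectors, up to sign. An orbit
of codimension one in $Y$ is given by the vanishing of a minimal set $\Sigma$ of variables
whose vectors satisfy a linear relation with positive coefficients. If all but one of
these vectors are part of a basis of $\Z^3$, the binomials of the dual basis show that $Y$
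is smooth along the orbit.

An independent set of our vectors is part of a basis unless it contains $\{p,r\}$ or
$\{q,s\}$, or consists of three long vectors. So the criterion applies unless $\Sigma$
consists of four long vectors. In every relation between long vectors $p,q$ have equal
coefficients, and so do $r,s$. This leaves only $\Sigma=\{p,q,r,s\}$.

In the second situation the vector of $r$ becomes $(-2,-1,1)$, and we have to consider
sets $\Sigma$ containing $r$. They contain $p$ or $u$, since $b_1$ is absent. So the
vectors of $\Sigma\setminus\{r\}$ are part of a basis unless they are three long vectors.
The statement on coefficients still holds, and again $\Sigma=\{p,q,r,s\}$.
\end{proof}

Both smoothings are obtained as follows. We give homogeneous perturbations $\tF_i$ of the
$F_i$, with a parameter $z$ of positive degree, for which the syzygies \eqref{tau} and
\eqref{sigma} lift. Pulling them back by $\Phi+c$, for a general $c\in\k^N$, defines a
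surface $\C\subset\AF^4\times\AF^1$. Homogenizing any fibre of $z\colon\C\to\AF^1$ gives a
flat graded deformation of $\k[S]$.

\begin{lem}\label{isolated}
If every point of $\C\cap\{z=0\}$ is a smooth point or an isolated singularity of $\C$,
then $S$ is Weierstrass.
\end{lem}
\begin{proof}
The singular points of the fibres form a scheme finite over $\AF^1$. Indeed, among the
leading forms in $x$ of its equations are the $F_i$ and their Jacobian minors, which
vanish simultaneously only at the origin. If the singular locus of $\C$ dominated
$\AF^1$, it would therefore contain a curve meeting $z=0$. So it does not, and by generic
smoothness the general fibre is smooth. Pinkham's theorem applies.
\end{proof}

By Kleiman's theorem \cite{Kl}, the general translate $\Phi+c$ misses a given subset of
codimension five and is transverse to a given smooth subvariety. So whenever the
conclusion of Lemma \ref{toric} holds, only the points over $\Pi$ need to be examined.
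At these points $p,q,r,s,z$ are local coordinates on $\AF^4\times\AF^1$, and the other
variables take general values.

\begin{thm}\label{first}
If $v\in(r,s)$ and $\deg v<d_2$, or if $u\in(p,q)$ and $\deg u<d_2$, then $S$ is
Weierstrass.
\end{thm}
\begin{proof}
By symmetry we may assume $v=rv'$ and $\deg v<d_2$. The power of $x_4$ required by
Proposition \ref{converse}(i) must then occur in $F_4$, so $b_1=1$. Let
$\deg z=d_2-\deg v$, put
\[
\tF_1=F_1+zv'pb_4,\qquad \tF_2=F_2+zv,\qquad \tF_4=F_4+zub_2,
\]
and leave the other equations unchanged. Substituting the $\tF_i$ in the left hand sides
of $\tau_1,\dots,\tau_4,\sigma_1,\dots,\sigma_4$ gives
\[
zF_6,\quad zb_2F_5,\quad zv'F_3,\quad0,\quad0,\quad0,\quad-zv'b_4F_5,\quad0 .
\]
So the syzygies lift. We use the second scheme of Lemma \ref{toric}. Over $\Pi$ the
linear parts of $F_5,F_6,\tF_4$ are nonzero multiples of $p,q,z$. Hence $\C$ is smooth
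there, and Lemma \ref{isolated} applies.
\end{proof}

\subsection{A second smoothing}

\begin{thm}\label{second}
Let $u\in(p,q)$ and $v\in(r,s)$. If $\deg u<\deg rs$ or $\deg v<\deg pq$, then $S$ is
Weierstrass.
\end{thm}
\begin{proof}
By symmetry and Theorem \ref{first} we may assume $d_2\le\deg u<\deg rs$ and
$d_2\le\deg v$. Write $u=pu_1+qu_2$ and $v=rv_1+sv_2$, and use $u_1,u_2,v_1,v_2$ as
variables instead of $u,v$. They all have positive degree; two of the corresponding
components of $\Phi$ are zero. Let $\deg z=\deg rs-\deg u$ and
$\Delta=A'u_1v_1-Au_2v_2$, and put
\begin{align*}
\tF_1&=F_1-zb_3b_4(qA'v_1+pAv_2),& \tF_2&=F_2,\\
\tF_3&=F_3-zb_3b_4v,& \tF_5&=F_5-zb_3uv_2,\\
\tF_4&=F_4+z(qA'b_2b_3u_1+pAb_1b_4u_2)+z^2b_3b_4\Delta,& \tF_6&=F_6+zb_4uv_1 .
\end{align*}
The syzygies lift, because substitution in their left hand sides gives $0$ for $\sigma_2$
and $\sigma_3$, and
\begin{align*}
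\tau_1&:\ z(Ab_4\tF_5-u_1\tF_1),& \tau_2&:\ z(A'b_3\tF_6+u_2\tF_1),\\
\tau_3&:\ zb_3b_4v_1\tF_2,& \tau_4&:\ -zb_3b_4v_2\tF_2,\\
\sigma_1&:\ -z(b_4v_1\tF_5+b_3v_2\tF_6),&
\sigma_4&:\ z(b_1b_4u_2v_1-b_2b_3u_1v_2)\tF_2-z\Delta\tF_3 .
\end{align*}

We check the conclusion of Lemma \ref{toric} for $z=0$ in the new variables. Where
$(p,q)\ne0$ and $(r,s)\ne0$, the map to the old variables is a submersion, and the lemma
itself applies. By symmetry it remains to consider $r=s=0$, $p\ne0$. There $u$ can replace
$u_1$ as a coordinate, and the equations reduce to $F_1=ub_1=uqb_2=0$. The components are
\[
\{u=F_1=0\},\qquad\{b_1=q=0\},\qquad\{b_1=b_2=0\},
\]
as far as the $b_i$ are variables. Each has codimension four in the ambient space. The
differentials of $F_1,F_2,F_5$ are independent at the general point of the first, and
those of $F_2,F_5,F_6$ at the general points of the other two.

At a point over $\Pi$ the lowest order terms of the $\tF_i$ are six quadrics in
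$p,q,r,s,z$, obtained by giving the other variables general values. If their Jacobian
matrix has rank at least three at all their common zeros in $\mathbb P^4$, then blowing up
the point shows that it is an isolated singularity of $\C$. This condition is open, so it
suffices to check it for $A=A'=b_i=u_1=v_2=1$ and $u_2=v_1=0$. The quadrics are then
\[
p^2-q^2-zp,\quad pr-qs,\quad ps-qr-zs,\quad r^2-s^2+zq,\quad p^2-rs-zp,\quad pq-s^2 .
\]
They are independent and vanish on the rational normal quartic
$(p:s:q:r:z)=(1:t:t^2:t^3:1-t^4)$, so they generate its ideal. We conclude by Lemma
\ref{isolated}.
\end{proof}

Theorems \ref{obstruction}, \ref{first} and \ref{second} together give

\begin{cor}\label{iff}
Let $S$ be a quadrangle semigroup with $u\in(p,q)$ and $v\in(r,s)$, as is always the case
when $p,q,r,s$ are the variables themselves. Then $S$ is Weierstrass if and only if
\eqref{ineq} fails.
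\end{cor}

Table \ref{tab} lists some examples with $(p,q,r,s)=(x_1,x_2,x_3,x_4)$. The coefficients
that are not shown equal $1$.

\begin{table}[htb]
\caption{some quadrangle semigroups}\label{tab}
\begin{center}
\begin{tabular}{lccccccc}
$(n_1,n_2,n_3,n_4)$&genus&$A$&$b_2$&$u$&$v$&$d_2$&Weierstrass\\ \hline\hline
$(11,14,6,9)$&11&$x_3$&$1$&$x_1^2$&$x_4^3$&23&yes\\ \hline
$(13,16,6,9)$&13&$x_3$&$1$&$x_1^2$&$x_3x_4^3$&25&no\\ \hline
$(9,13,8,12)$&13&$x_3$&$1$&$x_1^3$&$x_3^2x_4$&25&no\\ \hline
$(16,12,17,37)$&33&$x_1$&$x_2^2$&$x_1x_2^3$&$x_3^3$&49&yes\\ \hline
$(16,12,19,39)$&36&$x_1$&$x_2^2$&$x_2^5$&$x_3^3$&51&no
\end{tabular}
\end{center}
\end{table}

\begin{rmk}
The first three rows of the table agree with the results of \cite{ES}. The fourth
semigroup needs the second smoothing. The last one is not degree-special: its $\tau_i$
have degrees $90,94,87,67$ and its equations have degrees $48,51,55,78,76,96$, so only one
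row of $\phi_2$ can satisfy (D2).
\end{rmk}

\begin{rmk}
We do not have a complete criterion when $u\notin(p,q)$ or $v\notin(r,s)$. Theorems
\ref{obstruction} and \ref{first} decide some of these semigroups, and the others remain
open.
\end{rmk}

\end{document}
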